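\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\hA}{{\widehat A}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}

\title[Sum-free sets and dilates of an interval]
 {Covering sum-free sets modulo a prime \break by dilates of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Sharpening results of Deshouillers--Lev and
Candela--Gonz\'alez-S\'anchez--Grynkiewicz, we show that for every prime $p$,
a sum-free set of $n>0.3p+\frac12$ residues modulo $p$ lies in a dilate of the
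interval $[n,p-n]$, and that this can fail for $n=p/4-O(1)$. If boundedly many
dilates are allowed, we find the exact threshold density: it is $1/6$.
\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of an abelian group is \emph{sum-free} if the equation $x+y=z$ has
no solution with $x,y,z\in A$. Such a set misses its sumset $A+A$, and both $A$
and $-A$ miss the difference set $A-A$.

We are concerned with the group $\Zp$, where $p$ is a prime. We write
$\phi_p\colon\Z\to\Zp$ for reduction modulo $p$, and $S_p:=\phi_p(S\cap\Z)$ for
$S\seq\R$. The set $d\ast A:=\{da\colon a\in A\}$ is called a \emph{dilate} of
$A$. By the Cauchy--Davenport inequality, a sum-free subset of $\Zp$ has at
most $(p+1)/3$ elements, and the model example is the middle third
$(p/3,2p/3)_p$.

How large must a sum-free set $A\seq\Zp$ be in order to resemble this example?
Lev~\cite{b:l2} proved that if $n:=|A|>0.33p$, then $A$ lies in a dilate of
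$[n,p-n]_p$, and that the interval cannot be shortened. For large $p$, the
constant was lowered to $0.324$ by Deshouillers and Freiman~\cite{b:df}, and to
$0.318$ by Deshouillers and Lev~\cite{b:dl}. The best published result we know
of is due to Candela, Gonz\'alez-S\'anchez, and Grynkiewicz
\cite[Theorem~3.5]{b:cgg}, who require $n\ge0.313p$ and $p\ge14000$. We lower
the constant further and remove the restriction on $p$.

\begin{theorem}\label{t:main}
Let $p$ be any prime, and let $A\seq\Zp$ be sum-free. If
$n:=|A|>0.3p+\frac12$, then $A\seq d\ast[n,p-n]_p$ for some $d\in\Z$.
\end{theorem}

It is noted in~\cite{b:dl}, on the basis of an example from~\cite{b:l3}, that
no constant below $0.2$ is admissible. In fact, no constant below $1/4$ is.

\begin{theorem}\label{t:quarter}
For every prime $p>500$ there is a sum-free set $A\seq\Zp$ with
$n:=|A|>p/4-8$ which lies in no dilate of $[n,p-n]_p$.
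\end{theorem}

Thus one dilate is not enough below the density $1/4$. Our last result shows
that boundedly many dilates still suffice, and determines exactly how far this
persists. Observe that $[p/3,2p/3]_p\seq[n,p-n]_p$ whenever $n\le(p+1)/3$.

\begin{theorem}\label{t:sixth}
Let $\eps>0$.
\begin{itemize}
\item[(i)] For any prime $p$, every sum-free set $A\seq\Zp$ with
$|A|\ge(\frac16+\eps)p$ is covered by at most $\eps^{-4}\log(1/\eps)$ dilates
of $[p/3,2p/3]_p$.
\item[(ii)] If $K$ is a positive integer and the prime $p$ is large enough in
terms of $K$ and $\eps$, then there is a sum-free set $A\seq\Zp$ with
$|A|>(\frac16-\eps)p$ which cannot be covered by $K$ dilates of
$[\eps p,(1-\eps)p]_p$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{t:main} follows the plan of the earlier papers: a
large Fourier coefficient places much of $A$ on an arc, where Freiman's $3k-4$
theorem applies. There are two new ingredients. The first is a stronger bound
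for the Fourier coefficient, which exploits the fact that a positive definite
function has non-negative third moment. This is an analogue of the Krein
conditions for strongly regular graphs; see~\cite{b:cs} for the corresponding
eigenvalue problem for triangle-free graphs. The second is the use of arcs
longer than half of the circle.

Passing from $A$ to $A\cup(A+a)$ with $a\in A$, as we do in the proofs of
Theorems~\ref{t:main} and~\ref{t:sixth}\,(i), is a device taken
from~\cite{b:dl}. The example in Theorem~\ref{t:sixth}\,(ii) adapts the
constructions of K\v r\'\i\v z~\cite{b:k} and Ruzsa~\cite{b:r}. The related
question of when the Cayley graph of a dense solution-free set has bounded
chromatic number is studied in~\cite{b:lwyz}.

We expect that the hypothesis of Theorem~\ref{t:main} can be relaxed to
$n>p/4+O(1)$, which Theorem~\ref{t:quarter} shows would be best possible. We
have not been able to prove this.

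\section{Some lemmas}\label{s:lemmas}

We write $\T:=\R/\Z$ and $\e(y):=\exp(2\pi iy)$, and denote by $\|y\|$ the
distance from $y$ to the nearest integer.

Our first lemma is the $3k-4$ theorem for distinct summands. It combines
results of Freiman, Lev and Smeliansky~\cite{b:ls}, Stanchescu, and Bardaji and
Grynkiewicz~\cite{b:bg}; see \cite[Theorem~1.1]{b:g} or \cite[Section~2]{b:cgg}
for this form of it.

\begin{lemma}\label{l:3k}
Let $X,Y\seq\Z$ be finite and non-empty, with $|X|\ge|Y|$ and
$|X+Y|\le|X|+2|Y|-4$. Then there is an integer $d\ge1$ such that $X$ and $Y$
lie in arithmetic progressions with difference $d$ having at most
$|X+Y|-|Y|+1$ and $|X+Y|-|X|+1$ terms, respectively, and $X+Y$ contains an
arithmetic progression with difference $d$ and $|X|+|Y|-1$ terms.
\end{lemma}

Suppose, in particular, that $|B|=m$ and $|B-B|\le3m-4$. Then $B$ lies in a
progression with some difference $d$ and at most $2m-3$ terms, and
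\begin{equation}\label{e:central}
  \{jd\colon |j|<m\}\seq B-B.
\end{equation}
Indeed, the progression found in $B-B\seq d\Z$ meets its own negative, since
$2(2m-1)>|B-B|$, and the union of the two is a symmetric progression.

The next lemma adapts an argument from \cite[Section~2]{b:cgg}.

\begin{lemma}\label{l:rect}
Let $p$ be a prime, let $A\seq\Zp$ be sum-free with $n:=|A|\ge p/4$, and put
$C:=A\cup(-A)$. Suppose that $\phi_p$ maps a set $B\seq\Z$ injectively into
$A$, and that
  $$ \max\{|B-B|,\,p-|C|\}\le3|B|-4. $$
Then $A$ lies in a dilate of $[n,p-n]_p$.
\end{lemma}

\begin{proof}
Put $m:=|B|$, so that $2\le m\le n$, and let $d$ be as in \eqref{e:central}. By
injectivity, $p\nmid d$. Dilating $A$ by the inverse of $d$, and replacing $B$
accordingly, we may assume that $d=1$. Then $B$ has diameter at most $2m-4$.
Also $(-m,m)_p\seq A-A$, so that $A=\phi_p(X)$ for a set $X\seq[m,p-m]$.

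The set $X-B$ has diameter less than $p$. Hence it is mapped injectively into
$A-A$, which misses $C$, and therefore $|X-B|\le p-|C|\le n+2m-4$. By
Lemma~\ref{l:3k}, the set $X$ lies in a progression with at most
  $$ p-|C|-m+1<\tfrac23\,(p-|C|)\le p/2 $$
terms, whose difference is not divisible by $p$. Consequently, $\phi_p$ is
injective on $X-X$ too, and $|X-X|\le p-|C|\le3n-4$. Applying
\eqref{e:central} to $X$, we find $d'$ with $p\nmid d'$ such that
$d'\ast(-n,n)_p\seq A-A$. Thus $A\seq d'\ast[n,p-n]_p$.
\end{proof}

For $A\seq\Zp$ and $z\in\Zp$ we put $\hA(z):=p^{-1}\sum_{a\in A}\e(az/p)$. The
number of solutions of $x+y=z$ in $A$ is $p^2\sum_z|\hA(z)|^2\hA(z)$. Hence, if
$A$ is sum-free and $\alpha:=|A|/p$, then
\begin{equation}\label{e:basic}
  \sum_{z\ne0}|\hA(z)|^2=\alpha(1-\alpha)
  \quad\text{and}\quad
  \sum_{z\ne0}|\hA(z)|^2\hA(z)=-\alpha^3.
\end{equation}
This gives at once some $z\ne0$ with $-\Re\hA(z)\ge\alpha^2/(1-\alpha)$, which
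is about $0.129$ for $\alpha=0.3$. For symmetric sets, the following lemma
raises this to $0.152$.

\begin{lemma}\label{l:fourier}
Let $A\seq\Zp$ be sum-free, and put $\alpha:=|A|/p$ and
$\delta:=|A\setminus(-A)|/p$. If $\alpha\ge0.3$, then there is $z\ne0$ with
  $$ -\Re\hA(z)\ge\frac{125}{74}\,\alpha^2-0.85\,\alpha\delta. $$
\end{lemma}

\begin{proof}
For $z\ne0$ write $\hA(z)=-x_z+iy_z$. Let $P:=\{z\ne0\colon x_z>0\}$, a
non-empty symmetric set, and put
  $$ \eta:=\alpha^{-2}\max_{z\in P}x_z,\qquad
     S:=\alpha^{-2}\sum_{z\in P}x_z^3. $$
Parseval's identity for $1_A-1_{-A}$ gives $\sum_{z\ne0}y_z^2=\delta/2$. By
\eqref{e:basic} we have $\alpha^3\le\sum_{z\in P}(x_z^2+y_z^2)x_z$, whence
\begin{equation}\label{e:S}
  S\ge\alpha-\eta\delta/2.
\end{equation}

Consider the real, even function
  $$ g(t):=\alpha^{-2}\sum_{z\in P}x_z^2\,\e(zt/p)\qquad(t\in\Zp). $$
By \eqref{e:basic}, we have $g\le(1-\alpha)/\alpha\le7/3$ everywhere. Denoting
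by $\E$ the average over $\Zp$, we also have
  $$ \E g=0,\qquad \E g^2\le\eta S,\qquad \E g^3\ge0,\qquad \E(1_Ag)=-S. $$
The third relation holds because the Fourier coefficients of $g$ are
non-negative. The polynomial
  $$ q(s):=\big(\tfrac73-s\big)\big(s-\tfrac38\big)^2
        =-s^3+\tfrac{37}{12}\,s^2-\tfrac{121}{64}\,s+\tfrac{21}{64} $$
therefore satisfies
\begin{equation}\label{e:qup}
  \E\,q(g)\le\tfrac{21}{64}+\tfrac{37}{12}\,\eta S.
\end{equation}

For a lower bound, put $l(s):=-(2123s+913)/192$. For all $s\le7/3$ we have
\begin{equation}\label{e:ql}
  q(s)\ge0,\qquad q(s)\ge l(s),\qquad 2q(s)\ge l(s)+2.35.
\end{equation}
The second inequality follows from
$q(s)-l(s)=(s+1)^2(\frac{61}{12}-s)$. The third is clear for $s\ge0$, while for
$s<0$ we have $2q(s)-l(s)\ge\frac{14}3(s-\frac38)^2-l(s)$, and the minimum of
this quadratic is $2.351\ldots$

Since $g$ is even, the sum of $q(g)$ over $A\cup(-A)$ is its sum over
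$A\cap(-A)$ plus twice its sum over $A\setminus(-A)$. Thus \eqref{e:ql} gives
  $$ \E\,q(g)\ge\E\big(1_A\,l(g)\big)+2.35\,\delta
       =\tfrac{2123}{192}\,S-\tfrac{913}{192}\,\alpha+2.35\,\delta. $$
Put $D:=\frac{2123}{192}-\frac{37}{12}\,\eta$. Comparing the last estimate with
\eqref{e:qup}, and using $\frac{21}{64}\le\frac{210}{192}\,\alpha$, we obtain
  $$ DS\le\tfrac{1123}{192}\,\alpha-2.35\,\delta. $$
We may assume that $\eta<125/74$, so that $D>0$. Substituting \eqref{e:S} then
yields
  $$ \tfrac{37}{12}\big(\tfrac{125}{74}-\eta\big)\alpha
                                    \le\big(\tfrac12D\eta-2.35\big)\delta. $$
As $D\eta\le\frac3{37}\big(\frac{2123}{192}\big)^2<9.92$, it follows that
$(\frac{125}{74}-\eta)\alpha\le0.85\,\delta$, as required.
\end{proof}

The next two lemmas bound a Fourier coefficient from above. In both of them
$F\colon\T\to[0,1]$ is an even measurable function, $b$ is a real number, and
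\begin{equation}\label{e:notation}
\begin{gathered}
  \alpha=\int_\T F,\qquad \beta=\int_\T F(y)\cos2\pi y\,dy,\\
  \Phi(y)=\int_0^yF,\qquad \nu=\frac2{15}.
\end{gathered}
\end{equation}
The first is a variant of Freiman's lemma on half-circles, in the refined form
of~\cite{b:l1}.

\begin{lemma}\label{l:half}
Suppose that the integral of $F$ over every arc of length $1/2$ is at most
$b+\alpha/2$, and that $F(y)+F(y+\mu)\le1$ almost everywhere, for some
$\mu\in[0,\nu]$. Then
  $$ \beta\le(b+0.0545)/0.9135. $$
\end{lemma}

\begin{proof}
The function $G(y):=F(y-\mu/2)+F(y+\mu/2)$ is even and satisfies $0\le G\le1$
almost everywhere. Its integral is $2\alpha$ over $\T$, and at most
$2b+\alpha$ over any arc of length $1/2$; in particular, $b\ge0$.

Let $h(y):=\min\{1,\max\{0,\frac12+\cos2\pi y\}\}$. For $0<\tau<1$ the set
$\{h>\tau\}$ is an arc $(-u_\tau,u_\tau)$, and $u_\tau+u_{1-\tau}=1/2$. As $G$
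is even,
  $$ \int_\T Gh=\int_0^1\int_{-u_\tau}^{u_\tau}G(y)\,dy\,d\tau
     =\int_0^1\int_{-u_\tau}^{u_{1-\tau}}G(y)\,dy\,d\tau\le2b+\alpha. $$
Multiplying the inequality
$\cos2\pi y\le h(y)-\frac12+\max\{0,\cos2\pi y-\frac12\}$ by $G(y)$ and
integrating, we get
  $$ 2\beta\cos\pi\mu\le2b+\frac{\sqrt3}{2\pi}-\frac16<2b+0.109. $$
It remains to note that $\cos\pi\mu\ge\cos\pi\nu>0.9135$.
\end{proof}

\begin{lemma}\label{l:long}
Suppose that $\Phi(w+\nu)+\frac23\Phi(w)\le b+\frac23w$ for all $w\in[0,1/5]$.
Then
  $$ \beta\le1.82\,b+0.148-\alpha/2. $$
\end{lemma}

\begin{proof}
Let $H(y):=1+2\cos2\pi y$ for $0\le y\le1/3$, and $H(y):=0$ for $y>1/3$. Since
$2\cos2\pi y\le H(y)-1$ on $[0,1/2]$, we have
\begin{equation}\label{e:H}
  \beta\le\int_0^{1/2}HF-\frac\alpha2.
\end{equation}
For $w\ge0$ put $\Lambda(w):=H(w+\nu)-\frac23H(w+2\nu)$. This function is
continuous and vanishes for $w\ge1/5$. It decreases on $[1/15,1/5]$, where it
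equals $H(w+\nu)$, and also on $[0,1/15]$, where
$\sin2\pi(w+\nu)\ge\sin2\pi\nu>2/3$. As $3\nu>1/3$, we have
\begin{equation}\label{e:L1}
  H(y)=\Lambda(y-\nu)+\tfrac23\Lambda(y)\qquad(y\ge\nu).
\end{equation}

Writing $\zeta:=\e(\nu)$, we find that $H(y)-\frac23\Lambda(y)$ equals
$\frac79+2\Re\big(\e(y)(1-\frac23\zeta+\frac49\zeta^2)\big)$ on $[0,1/15]$, and
equals $\frac13+2\Re\big(\e(y)(1-\frac23\zeta)\big)$ on $[1/15,\nu]$. Since
$2|1-\frac23\zeta+\frac49\zeta^2|<1.03$ and $2|1-\frac23\zeta|<1.4864$, it
follows that
\begin{equation}\label{e:L2}
  H(y)<1.82+\tfrac23\Lambda(y)\qquad(0\le y\le\nu).
\end{equation}
Taking $y=\nu$ in \eqref{e:L1} and \eqref{e:L2} shows that $\Lambda(0)<1.82$.
Together, these two relations say that for all $y\ge0$,
  $$ H(y)\le(1.82-\Lambda(0))\,1_{y<\nu}
     +\int_0^{1/5}|\Lambda'(w)|\,\big(1_{y<w+\nu}+\tfrac23\,1_{y<w}\big)\,dw. $$
We multiply by $F(y)$, integrate over $[0,1/2]$, and use the hypothesis,
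including its case $w=0$. This gives
\begin{align*}
  \int_0^{1/2}HF
   &\le(1.82-\Lambda(0))\,b+\int_0^{1/5}|\Lambda'(w)|\,\big(b+\tfrac23w\big)\,dw\\
   &=1.82\,b+\frac23\int_0^{1/5}\Lambda.
\end{align*}
The result now follows from \eqref{e:H}, since
  $$ \int_0^{1/5}\Lambda=\frac7{45}+\frac1\pi\Big(\frac{\sqrt3}6
       -\sin\frac{4\pi}{15}+\frac23\sin\frac{8\pi}{15}\Big)<0.222. $$
\end{proof}

Our last lemma is a standard consequence of Pollard's theorem~\cite{b:p}. That
theorem states that if $X\seq\Zp$, if $r(z)$ is the number of pairs
$(x,y)\in X^2$ with $x+y=z$, and if $0\le t\le|X|$ is an integer, then
$\sum_z\min\{t,r(z)\}\ge t\min\{p,2|X|-t\}$.

\begin{lemma}\label{l:pollard}
Let $p$ be an odd prime, and let $X\seq\Zp$ have even size $N>p/3$. Then the
equation $x+y=z$ has at least $((3N-p)^2-1)/4$ solutions in $X$.
\end{lemma}

\begin{proof}
Take $t:=(3N-p-1)/2$. As $N\le p-1$, we have $t\le N$ and $2N-t\le p$. Hence
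$\sum_{z\in X}r(z)\ge t(2N-t)-t(p-N)=t(t+1)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Suppose, for a contradiction, that $A\seq\Zp$ is sum-free with
$n:=|A|>0.3p+\frac12$, and that $A$ lies in no dilate of $[n,p-n]_p$. Put
  $$ C:=A\cup(-A),\quad \alpha:=n/p,\quad \delta:=(|C|-n)/p,
                                             \quad \eps:=\alpha-0.3. $$
Since $10n-3p$ is an integer exceeding $5$, we have $\eps\ge0.6/p$. Together
with $n\le(p+1)/3$, this forces $p\ge11$ and $\alpha\le4/11$. After a dilation,
we may assume that the conclusion of Lemma~\ref{l:fourier} holds with $z=1$.

We transfer $A$ to the circle. Let $f(t):=1$ if the integer nearest to $pt$
belongs to $\phi_p^{-1}(A)$, and $f(t):=0$ otherwise; ties can be ignored. Set
  $$ F(y):=\tfrac12\big(f(\tfrac12+y)+f(\tfrac12-y)\big). $$
This is an even function on $\T$ with integral $\alpha$, and we use the
notation \eqref{e:notation} for it.

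\begin{claim}\label{c:beta}
We have $\beta>0.152+1.013\,\eps-0.31\,\delta$.
\end{claim}

\begin{proof}
By the definition of $F$,
  $$ \beta=-\frac{\sin(\pi/p)}{\pi/p}\,\Re\hA(1)
       \ge-\Re\hA(1)-\frac{\pi^2\alpha}{6p^2}\ge-\Re\hA(1)-\frac{0.6}{p^2}. $$
Now use Lemma~\ref{l:fourier}. We have $0.85\alpha<0.31$ and
$\alpha^2=0.09+0.6\eps+\eps^2$, and the term $\frac{125}{74}\eps^2$ exceeds
$0.6/p^2$.
\end{proof}

Let $\mathcal C:=\phi_p^{-1}(C)+[-\frac12,\frac12]\seq\R$, and for $t\ge0$ let
$N(t)$ be the measure of $[-t,t]\setminus\mathcal C$. Thus $N(p/2)=p-|C|$, and
the function
  $$ N^*(t):=N(\max\{t,p/2\}) $$
is non-decreasing, and is linear between consecutive points of $\Z+\frac12$.

Suppose that $B\seq\phi_p^{-1}(A)$ has diameter at most $\ell$, where $\ell<p$
is an integer. Then $B-B$ misses $\phi_p^{-1}(C)$, so that
$|B-B|\le N(\ell+\frac12)$. By Lemma~\ref{l:rect} and our assumption on $A$,
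\begin{equation}\label{e:key}
  3|B|\le N^*(\ell+\tfrac12)+3.
\end{equation}
The same is true with $-A$ in place of $A$. We now put
  $$ b:=\frac{1-\alpha-\delta}3+\frac1p-\frac\alpha2. $$
In view of $1/p\le5\eps/3$, we have
\begin{equation}\label{e:b}
  b\le\frac1{12}+\frac56\,\eps-\frac13\,\delta.
\end{equation}

\begin{claim}\label{c:half}
The integral of $F$ over any arc of length $1/2$ is at most $b+\alpha/2$.
\end{claim}

\begin{proof}
It suffices to prove this for $f$. The quantity $p\int_x^{x+1/2}f$ is the mean,
over $\tau\in(-\frac12,\frac12)$, of the number of elements of
$\phi_p^{-1}(A)$ in $[px+\tau,px+\tau+p/2)$. These elements form a set of
diameter at most $(p-1)/2$. By \eqref{e:key}, there are at most
$(p-|C|+3)/3=(b+\alpha/2)p$ of them.
\end{proof}

Let $a_0:=\min\{|a|\colon a\in\phi_p^{-1}(A)\}$ and $\mu:=a_0/p$.

\begin{claim}\label{c:long}
If $\mu\ge\nu$, then $\Phi(w+\nu)+\frac23\Phi(w)\le b+\frac23w$ for all
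$w\in[0,1/5]$.
\end{claim}

\begin{proof}
Put $X:=(\frac12+\nu+w)p$. For $\tau\in(-\frac12,\frac12)$ let
  $$ B_\tau:=\phi_p^{-1}(A)\cap[a_0,X+\tau]
     \quad\text{and}\quad \ell_\tau:=\lfloor X+\tau\rfloor-a_0, $$
so that $0\le\ell_\tau<p$ and $B_\tau$ has diameter at most $\ell_\tau$. The
mean of $|B_\tau|$ is $p\int_0^{X/p}f$. The quantity $\ell_\tau+\frac12$ takes
at most two values, which are consecutive points of $\Z+\frac12$, and its mean
is $X-a_0\le(\frac12+w)p$. Averaging \eqref{e:key}, we therefore get
  $$ 3p\int_0^{X/p}f\le N\big((\tfrac12+w)p\big)+3. $$
The same bound holds for $f(-t)$, which corresponds to $-A$. The mean of the
two left-hand sides is $3p\,(\alpha/2+\Phi(w+\nu))$. On the other hand,
$\mathcal C$ is symmetric and $F(y)\le1_{\mathcal C}(p/2+py)$, so that
  $$ N\big((\tfrac12+w)p\big)\le p-|C|+2p\,(w-\Phi(w)). $$
Dividing by $3p$ gives the claim.
\end{proof}

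We complete the proof by considering two cases.

\subsection*{Case I: $\mu\le\nu$}
Since $\phi_p(a_0)\in C$, the sets $A$ and $A+a_0$ are disjoint. Hence
$F(y)+F(y+\mu)\le1$ almost everywhere. By Claim~\ref{c:half},
Lemma~\ref{l:half}, and \eqref{e:b},
  $$ \beta\le0.151+0.92\,\eps-0.36\,\delta, $$
which contradicts Claim~\ref{c:beta}.

\subsection*{Case II: $\mu>\nu$}
By Claim~\ref{c:long}, Lemma~\ref{l:long}, and \eqref{e:b},
  $$ \beta\le0.1497+1.017\,\eps-0.6\,\delta. $$
Since $\eps<0.07$, this contradicts Claim~\ref{c:beta} as well.

\section{Proof of Theorem \ref{t:quarter}}

Let $u$ be the integer with $p+7<8u\le p+15$, and put $s:=(p-1)/2$ and
$t:=s-2u$. Define
  $$ D:=\big([-t,-u]\cup[u,t]\cup\{t+2\}\big)_p
     \quad\text{and}\quad A:=D\cup\{2u-1,s\}_p. $$
From $s+4<4u\le s+8$ we get $t+2<2u-2$ and $2t+4<s$. Thus
$n:=|A|=p-6u+4$, and in particular $0<p-4n\le29$.

We first check that $A$ is sum-free. Both $D+D$ and $D-D$ lie in
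  $$ \big([-2t-4,-2u]\cup(-u,u)\cup[2u,2t+4]\big)_p, $$
which misses $A$. So in any solution of $x+y=z$ in $A$, at least two of the
three variables belong to $\{2u-1,s\}_p$. However, the sums of these two
elements are $4u-2\in(s+2,s+6]_p$, $-t-2$, and $-1$, and their differences are
$0$ and $\pm(t+1)$. None of these belongs to $A$.

Suppose now that $A$ lies in a dilate of $[n,p-n]_p$. Then
$q\ast A\seq[n,p-n]_p$ for some integer $q\in[1,s]$. The values $q=1,2,3,4$ are
excluded, in this order, by
  $$ u<n,\qquad 2s=p-1,\qquad 3(2u-1)=p-n+1,\qquad p-17\le4t<p. $$

If $5\le q\le2n-1$, then the progression $qu,q(u+1),\ldots,qt$ cannot jump over
an interval $(kp-n,kp+n)$. Hence $5(t-u)\le p-2n$. As $t-u=(n-5)/2$, this gives
$9n\le2p+25$, which is false for $p>500$.

Finally, if $2n\le q\le s$, then there are at most $p-4n+2\le31$ residues $x$
such that both $x$ and $x+q$ lie in $[n,p-n]_p$. But $qu,\ldots,q(t-1)$ are
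$(n-5)/2>31$ such residues. This contradiction proves the theorem.

\section{Proof of Theorem \ref{t:sixth}}

\subsection*{Part (i)}
Put $\alpha:=|A|/p$. For $a\in A$, each of the sets $A+a$ and $A-a$ is disjoint
from $A$. Thus $\alpha\le1/2$ and $\eps\le1/3$. If $p<1/\eps$, we can use all
the $p-1$ non-zero dilates, so we assume that $p\ge1/\eps$. Let
  $$ Z:=\{z\ne0\colon|\hA(z)|\ge\eps^2\}. $$
By \eqref{e:basic}, we have $|Z|\le1/(4\eps^4)$.

\begin{claim}\label{c:spec}
For every $a\in A$ there is $z\in Z$ with $\|az/p\|>\eps/3$.
\end{claim}

\begin{proof}
The sets $A\cup(A\pm a)$ have size $2\alpha p$ and Fourier coefficients
$(1+\e(\pm az/p))\hA(z)$. We apply Lemma~\ref{l:pollard} to both of them and
take the mean. With $c_z:=\cos(2\pi az/p)$, the result is
  $$ \sum_z2(1+c_z)^2\,|\hA(z)|^2\hA(z)
       \ge\frac{(6\alpha-1)^2-p^{-2}}4\ge8\eps^2. $$
Now subtract $8\sum_z|\hA(z)|^2\hA(z)=0$. Since
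$0\le8-2(1+c_z)^2\le16\sin^2(\pi az/p)$, we obtain
  $$ \sum_{z\ne0}|\hA(z)|^3\sin^2(\pi az/p)\ge\eps^2/2. $$
By \eqref{e:basic}, the terms with $z\notin Z$ contribute at most $\eps^2/4$,
while $\sum_{z\in Z}|\hA(z)|^3\le1/8$. Hence $\sin^2(\pi az/p)\ge2\eps^2$ for
some $z\in Z$, and the claim follows.
\end{proof}

Given $a$ and $z$ as in the claim, let $j\ge0$ be the least integer with
$2^j\|az/p\|\ge1/3$. Then $j\le\lceil\log_2(1/\eps)\rceil$ and
$2^jza\in[p/3,2p/3]_p$. Consequently, $A$ is covered by the dilates of
$[p/3,2p/3]_p$ by the inverses of these elements $2^jz$. Their number is at
most
  $$ \frac{\log_2(1/\eps)+2}{4\eps^4}\le\eps^{-4}\log(1/\eps). $$

\subsection*{Part (ii)}
For an integer $r\ge6K$ and $\theta=(\theta_0,\ldots,\theta_r)\in\T^{r+1}$,
write
  $$ h(\theta):=\sum_{i=1}^r\cos2\pi\theta_i,\qquad
     \rho(\theta):=\sum_{i=1}^r\|\theta_i-\tfrac12\|, $$
and consider the symmetric open sets
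\begin{align*}
  U&:=\{\theta\colon\|\theta_0\|<1/6,\ \rho(\theta)<K\},\\
  V&:=\{\theta\colon\|\theta_0\|>1/3,\ h(\theta)>\pi K\}.
\end{align*}
By the central limit theorem, the measure of $V$ tends to $1/6$ as
$r\to\infty$. We fix $r$ so that this measure exceeds $1/6-\eps$.

\begin{claim}\label{c:torus}
The set $U\cup V$ is sum-free.
\end{claim}

\begin{proof}
By symmetry, it suffices to show that no three of its elements add up to $0$.
If exactly one of them, or all three, lie in $V$, this is seen from the
coordinate $\theta_0$. If $v+v'+u=0$ with $v,v'\in V$ and $u\in U$, then
  $$ h(v)+h(v')=h(v)+h(v+u)\le2\pi\rho(u)<2\pi K, $$
contrary to the definition of $V$. If $u+u'+u''=0$ with all three in $U$, then
$r/2\le\rho(u)+\rho(u')+\rho(u'')<3K$, contrary to $r\ge6K$.
\end{proof}

Put $g_i:=\lfloor p^{i/(r+1)}\rfloor$, and define a homomorphism
$\psi\colon\Zp\to\T^{r+1}$ by $\psi(x):=(g_0x/p,\ldots,g_rx/p)$. For any fixed
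non-zero integer vector $(k_0,\ldots,k_r)$ and large $p$, we have
$0<|\sum k_ig_i|<p$. By Weyl's criterion, the image of $\psi$ therefore becomes
equidistributed as $p\to\infty$. So, for large $p$, the sum-free set
$A:=\psi^{-1}(U\cup V)$ has more than $(\frac16-\eps)p$ elements. The next
claim, applied to the inverses of the dilation factors, completes the proof.

\begin{claim}\label{c:bohr}
If $p$ is large enough, then for any $z_1,\ldots,z_K\in\Zp$ there is $a\in A$
such that $\|z_ja/p\|<\eps$ for all $j\in[1,K]$.
\end{claim}

\begin{proof}
By Dirichlet's theorem, there is $Q=Q(K,\eps)$ such that every point of $\T^K$
has a multiple, by an integer in $[1,Q]$, with all coordinates within $\eps/K$
of $0$. Put $L:=Q!$, and let $e_0,\ldots,e_r$ be the standard basis of
$\R^{r+1}$. For large $p$ there are $t_1,\ldots,t_r\in\Zp$ such that
$\psi(t_i)$ is within $1/(7r^2L)$ of $e_i/(2L)$ in each coordinate. For each
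$i\in[1,r]$, choose an integer $q_i\in[1,Q]$ and a vector
$v_i\in[-\eps/K,\eps/K]^K$ with
  $$ v_i\equiv(z_1q_it_i/p,\ldots,z_Kq_it_i/p)\pmod{\Z^K}. $$

We now use a rounding argument in the manner of Beck and Fiala~\cite{b:bf}. The
conditions $|\lambda_i|\le L/q_i$ and $\sum\lambda_iv_i=0$ define a non-empty
polytope in $\R^r$. Let $\lambda$ be one of its vertices. Then
$\lambda_i=\pm L/q_i\in\Z$ for all but at most $K$ indices $i$. Let $k_i$ be an
integer nearest to $\lambda_i$, and put $a:=\sum k_iq_it_i$.

Modulo $\Z^K$, the vector $(z_ja/p)_{j=1}^K$ equals $\sum(k_i-\lambda_i)v_i$,
whose coordinates are at most $\eps/2$ in absolute value. Also $|k_iq_i|\le L$,
so $\psi(a)$ is within $1/(7r)$ of $\sum k_iq_ie_i/(2L)$ in each coordinate.
The zeroth coordinate of the latter point is $0$, and all but at most $K$ of
the others are $\pm\frac12$. Hence $\rho(\psi(a))\le K/2+1/7<K$ and
$\psi(a)\in U$, so that $a\in A$.
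\end{proof}

\end{document}
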